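\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}

\title{On the Non-Convergence of Mixed Strategies under Optimal No-Regret Learning: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of a theorem of Muthukumar, Phade and Sahai: in a repeated $2\times2$ competitive game, mean-based and monotonic learners with optimal regret cannot converge almost surely to the Nash equilibrium.
The proof follows the pair of action counts.
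Near equilibrium, the regret bounds confine this pair to a set of $\mathcal{O}(T)$ lattice points, while a counting argument shows that it misses every such set with constant probability.
No central limit theorem is needed, and the conclusion is stronger: with probability one, the mixed strategies leave a fixed neighborhood of the equilibrium infinitely often.
The argument also avoids a step of the original proof that does not hold as stated.
\end{abstract}

\section{Introduction}\label{sec:intro}

No-regret learning is a standard explanation of how a mixed Nash equilibrium (NE) can emerge from repeated play.
In a zero-sum game, it drives the \emph{time-averages} of the players' strategies to equilibrium~\cite{FS}.
The strategies used from day to day, also called the \emph{last iterates}, can behave quite differently.
When players see each other's mixtures, multiplicative weights moves away from an interior NE~\cite{BP}, whereas its optimistic variant can converge~\cite{DP}.

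Muthukumar, Phade and Sahai~\cite{MPS} asked what happens when players see only the \emph{realized} actions.
They found an obstruction to convergence that depends on a few qualitative properties of the learners, and not on a particular update rule.
The purpose of this paper is to derive that obstruction by a simpler route.

\medskip
{\bf Our contributions:}
We work in the setting of~\cite{MPS}.
The stage game is a $2\times2$ competitive game, not necessarily zero-sum, with completely mixed NE $(p^*,q^*)$.
The players may use different strategies, each subject to three assumptions:
\begin{enumerate}
\item It is \emph{optimal no-regret}: its worst-case regret over $T$ steps is $\mathcal{O}(\sqrt T)$.
\item It is \emph{mean-based}: it depends only on the time and on the empirical average of the opponent's actions.
\item It is \emph{monotonic} in this average, in a direction that may change from step to step.
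\end{enumerate}
The main theorem of~\cite{MPS} says that the mixed strategies then cannot converge to $(p^*,q^*)$ almost surely.
Our Theorem~\ref{thm:main} contains that result, and reads informally as follows:

\begin{center}
\textit{With probability one, the mixed strategies are at least a fixed distance away from $(p^*,q^*)$ at infinitely many steps.}
\end{center}

The proof sets two facts about the pair of action counts against each other.
First, adding the two regret bounds shows that, while play stays near equilibrium, the counts very likely lie in a set of $\mathcal{O}(T)$ lattice points (Proposition~\ref{prop:confine}).
Second, each count is steered only by the \emph{other} count.
Such steering can barely compress area, so it cannot undo the spreading caused by the players' coin tosses (Proposition~\ref{prop:spread}).
The tools are Chebyshev's inequality and an induction on time.
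L\'evy's zero--one law enters only in the last lines, to go beyond the original statement.

\medskip
{\bf Related work:}
The only earlier proof we know of is the one in~\cite{MPS}.
It combines a sensitivity property of no-regret strategies, a central-limit analysis of an i.i.d.\ opponent, the martingale central limit theorem, and a pointwise bound on time-averages drawn from coarse correlated equilibria.
We use none of these.
The last of them fails as stated in the arXiv version, which is the version we consulted; see Appendix~\ref{sec:appendix}.
We do owe to~\cite{MPS} the guiding idea that $\sqrt T$ regret is incompatible with the $\sqrt T$ fluctuations of realized play.
For the specific family of Follow-the-Regularized-Leader algorithms, instability of mixed equilibria under stochastic feedback is shown in~\cite{BNP,GVM}.

Our techniques have several sources.
Adding the players' regret bounds is the classical device of Freund and Schapire~\cite{FS}.
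Volume in the space of cumulative payoffs was used to study deterministic learning dynamics by Cheung and Piliouras~\cite{CP} and by Flokas et al.~\cite{FVLMP}; Equation~\eqref{eq:column} below is a lattice counterpart of the Jacobian computation in~\cite{CP}.
The random level set in Lemma~\ref{lem:step}, and the use of the square root of its size, come from the \emph{evolving sets} of Morris and Peres~\cite{MP}.
That method is related to an earlier induction of Lov\'asz and Simonovits~\cite{LS}, and was extended to time-varying chains in~\cite{DHMP}.
We prove the version we need from scratch.

\section{Setup}\label{sec:setup}

Each player has actions $0$ and $1$, and we identify a mixed strategy with the probability of action $1$.
Players $1$ and $2$ receive payoffs $G(i,j)$ and $H(i,j)$, extended bilinearly to mixed strategies.

\begin{definition}
The game is \emph{competitive} if, possibly after swapping the labels of player $1$'s actions,
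\[
G(0,0)>G(1,0),\quad G(0,1)<G(1,1),\quad H(0,0)<H(0,1),\quad H(1,0)>H(1,1).
\]
\end{definition}

These inequalities say that there are $a,b>0$ and $p^*,q^*\in(0,1)$ with
\begin{equation}\label{eq:payoffs}
G(1,q)-G(0,q)=a(q-q^*),\qquad H(p,1)-H(p,0)=-b(p-p^*).
\end{equation}
The pair $(p^*,q^*)$ is the unique NE.
We set $m:=\min\{p^*,1-p^*,q^*,1-q^*\}>0$.

Random variables are written in bold.
At step $t$ the players choose mixed strategies $\bm P_t,\bm Q_t$, and independently draw actions $\bm I_t,\bm J_t$ from them.
We write $\cF_t$ for the $\sigma$-algebra generated by the first $t$ pairs of actions.
The \emph{action counts} are
\[
\bm X_t:=\sum_{s=1}^t \bm I_s,\qquad \bm Y_t:=\sum_{s=1}^t \bm J_s,\qquad \bm Z_t:=(\bm X_t,\bm Y_t).
\]
At a given step, the opponent's count carries the same information as the opponent's empirical average.
We can therefore state the assumptions of~\cite{MPS} in terms of counts.

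\begin{definition}
The strategies are \emph{mean-based} if $\bm P_t=f_t(\bm Y_{t-1})$ and $\bm Q_t=g_t(\bm X_{t-1})$ for deterministic maps $f_t,g_t:\{0,\dots,t-1\}\to[0,1]$.
They are \emph{monotonic} if each of these maps is either non-decreasing or non-increasing.
\end{definition}

We extend $f_t$ and $g_t$ to all of $\bbZ$ by continuing their first and last values.

\begin{definition}
Player $1$'s strategy is \emph{optimal no-regret} if
\[
\limsup_{T\to\infty}\ \frac1{\sqrt T}\ \max_{J_1,\dots,J_T}\ \max_{i\in\{0,1\}}\ \sum_{t=1}^T\big[G(i,J_t)-G(P_t,J_t)\big]<\infty,
\]
where $P_t$ is her response to $J_1,\dots,J_{t-1}$.
The definition for player $2$ is symmetric.
\end{definition}

By Equation~\eqref{eq:payoffs}, if both strategies are optimal no-regret then there is a constant $R>0$ such that, for all $T\ge1$, all $p,q\in\{0,1\}$ and every realization of play,
\begin{equation}\label{eq:regret}
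\sum_{t=1}^T(p-\bm P_t)(\bm J_t-q^*)\le R\sqrt T,\qquad
\sum_{t=1}^T(\bm Q_t-q)(\bm I_t-p^*)\le R\sqrt T.
\end{equation}

\section{Main results}\label{sec:results}

We first show that the counts are confined, and then that they must spread.
Comparing the two statements gives the theorem.

\subsection{Optimal regret confines the action counts}\label{sec:confine}

Consider the process
\[
\bm M_T:=\sum_{t=1}^T\big[(\bm P_t-p^*)(\bm J_t-q^*)-(\bm Q_t-q^*)(\bm I_t-p^*)\big].
\]
Given $\cF_{t-1}$, both products in the $t$-th summand have mean $(\bm P_t-p^*)(\bm Q_t-q^*)$.
Hence $\bm M_T$ is a martingale, whatever strategies are used.
Its increments are small when play is near equilibrium, and it controls both counts.

\begin{proposition}\label{prop:confine}
If both players use optimal no-regret strategies, then for every $T\ge 1$,
\[
m\big(|\bm X_T-p^*T|+|\bm Y_T-q^*T|\big)\le 2R\sqrt T+\bm M_T.
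\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:confine}]
The sum of the two inequalities in~\eqref{eq:regret} is
\[
(p-p^*)(\bm Y_T-q^*T)+(q^*-q)(\bm X_T-p^*T)\le 2R\sqrt T+\bm M_T.
\]
Choose $p,q\in\{0,1\}$ so that both products on the left are non-negative, and note that $|p-p^*|\ge m$ and $|q^*-q|\ge m$.
\end{proof}

\subsection{Mean-based play cannot concentrate the action counts}\label{sec:spread}

A pair of maps $f,g:\bbZ\to[0,1]$ defines a transition kernel $K$ on $\bbZ^2$.
From the point $(x,y)$, the first coordinate increases by one with probability $f(y)$ and, independently, the second increases by one with probability $g(x)$.
This is how $\bm Z_t$ moves under mean-based play.
We call $K$ \emph{admissible} if $f$ and $g$ take values in $[m/2,1-m/2]$ and
\[
\sum_{y\in\bbZ}|f(y)-f(y-1)|\le \frac m4,\qquad \sum_{x\in\bbZ}|g(x)-g(x-1)|\le \frac m4.
\]
Each of the four possible moves then has probability at least $\kappa:=m^2/4$.
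The next proposition makes no reference to regret.

\begin{proposition}\label{prop:spread}
For every $L>0$ there is $\delta=\delta(m,L)>0$ with the following property.
Let $\{\bm W_t\}_{t\ge0}$ be a Markov chain on $\bbZ^2$ with any starting point and admissible kernels $K_1,K_2,\dots$.
Then, for all sufficiently large $n$,
\[
\bbP(\bm W_n\notin A)\ge\delta\qquad\text{for every $A\subset\bbZ^2$ with } |A|\le L^2n.
\]
\end{proposition}

The idea is to pull the target set $A$ backwards in time.
The following lemma shows that one backward step does not increase $\sqrt{|A|}$ on average, and has a fixed chance of decreasing it by $1/2$.
Like a random walk started at height $L\sqrt n$, this quantity should then have a constant chance of reaching zero within $n$ steps.

\begin{lemma}\label{lem:step}
Let $K$ be admissible, let $A\subset\bbZ^2$ be finite and non-empty, and let $\bm U$ be uniform on $(0,1)$.
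Define the finite set $\bm A':=\{z: K(z,A)>\bm U\}$, and let $\bm D:=\sqrt{|A|}-\sqrt{|\bm A'|}$.
Then $\bbP(\bm D\ge1/2)\ge\kappa$ and $\bbE[\bm D]\ge0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Write $r:=\sqrt{|A|}\ge1$.
If $\bm U>1-\kappa$, then all four moves from any point of $\bm A'$ land in $A$.
So $\bm A'$ is a subset of $A$ that omits the last point of $A$ in every row and in every column.
Since $A$ meets at least $r$ rows or at least $r$ columns, we get $|\bm A'|\le r^2-r\le(r-1/2)^2$.
This proves the first claim.

For the second, fix $w=(x,y)$.
Write $f_0,f_1$ for $f(y),f(y-1)$, and $g_0,g_1$ for $g(x),g(x-1)$.
Summing over the four predecessors of $w$ gives
\begin{equation}\label{eq:column}
\begin{split}
\sum_z K(z,w)&=(1-f_0)(1-g_0)+f_0(1-g_1)+(1-f_1)g_0+f_1g_1\\
&=1+(f_0-f_1)(g_0-g_1).
\end{split}
\end{equation}
Since $\bbP(z\in\bm A')=K(z,A)$, summing over $w\in A$ and using admissibility yields
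\[
\bbE|\bm A'|=\sum_{w\in A}\sum_zK(z,w)\le r^2+(m/4)^2=r^2+\kappa/4.
\]
On the other hand, $|\bm A'|=r^2-2r\bm D+\bm D^2$, and $\bbE[\bm D^2]\ge\kappa/4$ by the first claim.
Therefore $2r\,\bbE[\bm D]\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
Fix $n$ and $\lambda>0$, and let $\gamma:=1+\kappa\lambda^2/8$.
Because $e^u\ge1+u+\frac12\max\{u,0\}^2$ for all real $u$, Lemma~\ref{lem:step} gives $\bbE[e^{\lambda\bm D}]\ge\gamma$.
We show by induction on $t\in\{0,\dots,n\}$ that
\begin{equation}\label{eq:induction}
\bbP(\bm W_t\notin A)\ge\gamma^{t-n}e^{-\lambda\sqrt{|A|}}-\gamma^{-n}\qquad\text{for every finite }A.
\end{equation}
If $t=0$, the right side is at most $0$.
If $A$ is empty, the left side is $1$ and the right side is at most $1$.
Otherwise, form $\bm A'$ from $K_t$ and $A$, with $\bm U$ independent of the chain.
Applying the induction hypothesis conditionally on $\bm U$, we get
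\[
\bbP(\bm W_t\notin A)=\bbP(\bm W_{t-1}\notin\bm A')
\ge\gamma^{t-1-n}e^{-\lambda\sqrt{|A|}}\,\bbE[e^{\lambda\bm D}]-\gamma^{-n},
\]
and~\eqref{eq:induction} follows.

Now take $t=n$ and $\lambda=16L/(\kappa\sqrt n)$, and put $\theta:=e^{-16L^2/\kappa}\in(0,1)$.
If $|A|\le L^2n$, the first term on the right of~\eqref{eq:induction} is at least $\theta$.
Also, $\gamma^{-n}=(1+32L^2/(\kappa n))^{-n}\to\theta^2$ as $n\to\infty$.
So $\delta:=(\theta-\theta^2)/2$ has the required property.
\end{proof}

\subsection{Main result: Last-iterate oscillation with probability one}\label{sec:main}

\begin{theorem}\label{thm:main}
Suppose that both players in a competitive game use optimal no-regret strategies that are mean-based and monotonic.
Then there is $\epsilon>0$, depending only on $m$ and $R$, such that almost surely
\[
\max\{|\bm P_t-p^*|,|\bm Q_t-q^*|\}>\epsilon\qquad\text{for infinitely many }t.
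\]
In particular, $(\bm P_t,\bm Q_t)$ converges to $(p^*,q^*)$ with probability zero.
\end{theorem}

To connect the two propositions, we clip the strategies to a small neighborhood of the NE.
This makes the kernels admissible, and has no effect on a run that stays in that neighborhood.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L:=(4R+3)/m$, take $\delta$ from Proposition~\ref{prop:spread}, and set $\epsilon:=\min\{m/8,\sqrt{\delta/8}\}$.
Let $\cN_s$ be the event that $|\bm P_t-p^*|\le\epsilon$ and $|\bm Q_t-q^*|\le\epsilon$ for all $t>s$.
We must show that $\bbP(\cN_s)=0$ for every $s$.

Fix $s$.
Consider a second run of the game, in which the maps $f_t$ and $g_t$ with $t>s$ are clipped to $[p^*-\epsilon,p^*+\epsilon]$ and $[q^*-\epsilon,q^*+\epsilon]$.
Mark its quantities with a tilde.
Draw the actions in both runs from the same independent uniform variables, so that the runs agree up to step $s$, and agree forever on $\cN_s$.
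The clipped maps are monotonic, so each has total variation at most $2\epsilon\le m/4$.
Their values lie in $[m/2,1-m/2]$, and hence their kernels are admissible.

Define
\[
B_T:=\big\{(x,y)\in\bbZ^2:\ m\big(|x-p^*T|+|y-q^*T|\big)\le(2R+1)\sqrt T\big\}.
\]
For large $T$ we have $|B_T|\le\big((4R+2)\sqrt T/m+1\big)^2\le L^2(T-s)$.
On $\cN_s$, Proposition~\ref{prop:confine} for the original run shows that $\widetilde{\bm Z}_T\in B_T$ or $\widetilde{\bm M}_T>\sqrt T$.
Thus, for large $T$,
\begin{align*}
\bbP(\cN_s\mid\cF_s)&\le\bbP\big(\widetilde{\bm Z}_T\in B_T\mid\cF_s\big)+\bbP\big(\widetilde{\bm M}_T>\sqrt T\mid\cF_s\big)\\
&\le(1-\delta)+\frac{\bm M_s^2+4\epsilon^2T}{T}.
\end{align*}
The first term is bounded by Proposition~\ref{prop:spread}, with $\bm W_t=\widetilde{\bm Z}_{s+t}$.
The second is bounded by Chebyshev's inequality, since the martingale $\widetilde{\bm M}$ has increments of size at most $2\epsilon$ after step $s$.
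Letting $T\to\infty$ and using $4\epsilon^2\le\delta/2$, we obtain
\begin{equation}\label{eq:conditional}
\bbP(\cN_s\mid\cF_s)\le1-\delta/2\qquad\text{for every }s.
\end{equation}
The events $\cN_s$ increase with $s$, and their union contains the event of convergence to $(p^*,q^*)$.
So~\eqref{eq:conditional} already rules out almost sure convergence, which is the theorem of~\cite{MPS}.

Finally, for $t\ge s$ we have $\bbP(\cN_s\mid\cF_t)\le\bbP(\cN_t\mid\cF_t)\le1-\delta/2$.
By L\'evy's zero--one law~\cite[Chapter 14]{Wil}, the left side converges almost surely to the indicator of $\cN_s$ as $t\to\infty$.
Hence $\bbP(\cN_s)=0$.
\end{proof}

\subsection{Beyond the monotonicity assumption}\label{sec:beyond}

It is conjectured in~\cite{MPS} that almost sure convergence remains impossible when monotonicity is dropped.
We used monotonicity only to bound the total variation of the clipped maps.
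The same proof therefore settles the conjecture for maps that change direction a bounded number of times.

\begin{corollary}\label{cor:pieces}
Fix $\ell\ge1$.
Suppose that both players use optimal no-regret, mean-based strategies, and that the domain of each $f_t$ and each $g_t$ splits into at most $\ell$ intervals on which the map is monotonic.
Then the conclusion of Theorem~\ref{thm:main} holds, with $\epsilon$ depending also on $\ell$.
Moreover, almost surely $(\bm P_t,\bm Q_t)$ has no limit.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:pieces}]
Each clipped map has total variation at most $2\epsilon(2\ell-1)$.
So the proof of Theorem~\ref{thm:main} applies with $\epsilon:=\min\{m/(16\ell),\sqrt{\delta/8}\}$.

For the last claim, note that $\bm M_T$, $\bm X_T-\sum_{t\le T}\bm P_t$ and $\bm Y_T-\sum_{t\le T}\bm Q_t$ are martingales with bounded increments, and hence are $o(T)$ almost surely.
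By Proposition~\ref{prop:confine}, the time-averages of $(\bm P_t,\bm Q_t)$ then converge almost surely to $(p^*,q^*)$.
The NE is thus the only possible limit, and it has been excluded.
\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

The three assumptions play separate roles in our proof.
Optimal regret confines the counts, the mean-based property gives the identity~\eqref{eq:column}, and monotonicity keeps the error term in that identity small.
The full conjecture of~\cite{MPS} is not resolved here.
One approach would be to extract a substitute for the total variation bound from the regret guarantee itself.
We have also not treated the extensions in~\cite{MPS} to optimism and adaptive step sizes.
For those strategies the counts alone need not form a Markov chain, and it would be interesting to find a version of Lemma~\ref{lem:step} on a larger state space.

\appendix
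\section{On the pointwise time-average bound}\label{sec:appendix}

Nothing above depends on this appendix.
It explains why we did not keep the outline of the original proof.
That proof, in Section 3.3 of the arXiv version of~\cite{MPS}, works with the decomposition
\begin{equation}\label{eq:decomposition}
\bm Y_T-q^*T=\sum_{t=1}^T(\bm J_t-\bm Q_t)+\sum_{t=1}^T(\bm Q_t-q^*).
\end{equation}
It applies the martingale central limit theorem to the first sum.
For the second, it uses a lemma asserting that any pair of optimal no-regret strategies satisfies $|\sum_{t\le T}(\bm Q_t-q^*)|\le C\sqrt T$ on every realization, for a constant $C$.

This assertion fails for matching pennies, where $G(i,j)=\mathbf 1\{i=j\}$, $H=1-G$ and $q^*=1/2$.
Let both players use multiplicative weights with learning rate $1/\sqrt t$, so that
\[
f_t(y)=\frac1{1+e^{(t-1-2y)/\sqrt t}},\qquad g_t(x)=\frac1{1+e^{(2x-t+1)/\sqrt t}}.
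\]
These strategies are mean-based, monotonic and optimal no-regret~\cite[Section 2.3]{CL}.
For each $T$, the event $\bm I_1=\dots=\bm I_T=1$ has positive probability.
On this event $\bm Q_t=1/(1+e^{(t-1)/\sqrt t})$ for $t\le T$, so the second sum in~\eqref{eq:decomposition} equals $-T/2+\mathcal{O}(1)$.

A bound that holds only with high probability is not an immediate substitute.
It could fail exactly on the rare event that the first sum is large, and the two sums could then cancel.
Proposition~\ref{prop:spread} shows that feedback through the players' strategies cannot produce such cancellation reliably in both counts.

\end{document}
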